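\documentclass{article}
\usepackage{times,fullpage,amsmath,amssymb,amsthm}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ts}{\tilde s}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{\Large Balanced Allocations: The Exact Gap in the Weighted Heavily Loaded Case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the gap between the maximum and the average load in the heavily loaded $d$-choice process with weighted balls, for every weight distribution with a finite moment of some order above two. Asymptotically, the gap is distributed as the largest of $n$ independent copies of an explicit random variable, which solves $X\stackrel{d}{=}\min(X_1,\dots,X_d)+R$, where $R$ is the residual weight of a ball. The additive error is $o(1)$ for non-lattice weights, and at most the lattice spacing plus $o(1)$ otherwise. Up to an additive constant, the upper bound holds for any number of balls. Earlier work gave only upper bounds of the right order in special cases, and no tight bound for heavy tails. As consequences, bounded non-lattice weights have a gap that is deterministic up to $o(1)$, Gaussian tails have a gap $\sqrt2$ times the largest of $n$ weights when $d=2$, and power laws have a Fr\'echet limit.
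\end{abstract}

\section{A Little History}
The Greedy$[d]$ process throws $m$ balls into $n$ bins, one at a time. Each ball inspects $d\ge2$ bins, drawn independently and uniformly, and joins the lightest of them. We study the \emph{gap} $G_m$, the amount by which the heaviest bin exceeds the average. For balls of equal weight the gap is $\log_d\log n+O(1)$ with high probability. Azar et al.~\cite{ABKU} proved this for $m=n$, and Berenbrink et al.~\cite{BCSV} extended it to all larger $m$.

Much less is known when the balls have independent random weights. Talwar and Wieder~\cite{TW07} showed that the gap does not grow with $m$ if the weights have finite variance and satisfy a smoothness condition, but they did not determine its size. Peres, Talwar and Wieder~\cite{PTW} proved a bound of $O(\log n)$ for weights with an exponential moment; see also~\cite{LS}. The work closest to ours is the short proof of the heavily loaded theorem by Talwar and Wieder~\cite{TW14}, which feeds a potential function bound into a layered induction. They sketch better upper bounds for concentrated weights, for instance $2\log_d\log n+O(1)$ for weights uniform in $\{1,2\}$, provided that $m=\Omega(n\log n)$. They leave smaller $m$ open, because majorization fails for weighted balls~\cite{BFHM}. To our knowledge, the gap for a general distribution was not known even to first order.

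In this paper we find it up to an additive $o(1)$. Fix an integer $d\ge2$ and a weight distribution $W\ge0$ with
\[
\Ex W=1,\qquad \Ex W^{2+\delta}<\infty\quad\text{for some }\delta\in(0,1].
\]
Constants may depend on $d$ and $W$, and limits are taken as $n\to\infty$. Let $h$ be the largest number such that $W\in h\mathbb Z$ almost surely, with $h=0$ if there is none. Let $R$ have density $\Pr[W>z]$ on $z>0$. This is the usual residual law of renewal theory. It appears because a ball of weight $w$ sticks out above the rising average for a time proportional to $w$. In Section~\ref{sec:proof} we give a formula for a random variable $X$ with $\Ex X=0$ and
\begin{equation}\label{eq:rde}
X\stackrel{d}{=}\min(X_1,\dots,X_d)+R,
\end{equation}
where the $X_i$ are copies of $X$ and all variables on the right are independent.

\begin{theorem}\label{thm:main}
Let $X_n^*$ be the maximum of $n$ independent copies of $X$.
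\begin{enumerate}
\item[(a)] There is a constant $a_0$ such that for every $m=m(n)$, uniformly in $y$,
\[
\Pr[G_m>y+a_0]\le\Pr[X_n^*>y]+o(1).
\]
\item[(b)] Let $\ell=\ell(n)$ satisfy $n\Pr[X>\ell]\to0$, and let $m\ge n\ell\log^3n$. (In particular, $m\ge n^2$ always suffices.) Then for every fixed $a>h$, uniformly in $y$,
\[
\Pr[G_m>y+a]-o(1)\;\le\;\Pr[X_n^*>y]\;\le\;\Pr[G_m>y-a]+o(1).
\]
\end{enumerate}
\end{theorem}

No smoothness or tail regularity is assumed. Part (a) covers the range of $m$ left open in~\cite{TW14}. Part (b) reduces the size of the gap to a calculation with~\eqref{eq:rde}, which we carry out in Section~\ref{sec:cases} for bounded, light tailed and heavy tailed weights.

The mean field behind the theorem has been studied before. Particles that jump at a rate depending on their rank go back to Greenberg, Malyshev and Popov~\cite{GMP} and to Greenberg, Shenker and Stolyar~\cite{GSS}. Stolyar~\cite{Sto} proved a moment bound for the stationary states of such systems. Under additional assumptions on the jump distribution, he showed that these states approach a traveling wave. A queueing analogue of~\eqref{eq:rde} appears in Hellemans and Van Houdt~\cite{HV}, and our formula for $X$ is the standard solution through the smoothing transform~\cite{DL,AB}. These results describe a typical bin. The new point here is that the wave remains accurate out to the single heaviest bin, although the recursion can amplify an error by a factor of $d$ at every layer.

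\section{The Proof}\label{sec:proof}
We begin by constructing $X$. Let $\gamma>0$ solve $d\,\Ex e^{-\gamma R}=1$. Attach independent copies of $R$ to the vertices of the rooted $d$-ary tree, and let $S_v$ be their sum over the proper ancestors of $v$. The sums $Z_j=\sum_{|v|=j}e^{-\gamma S_v}$ form a martingale of mean one. It is bounded in $L^2$, since
\[
\Ex Z_{j+1}^2=d\,\Ex e^{-2\gamma R}\,(\Ex Z_j^2+d-1)\qquad\text{and}\qquad d\,\Ex e^{-2\gamma R}<1.
\]
Its limit $Z$ has mean one and satisfies $Z\stackrel d=e^{-\gamma R}(Z^{(1)}+\dots+Z^{(d)})$, with independent copies on the right. Hence $\Pr[Z=0]=\Pr[Z=0]^d$, and so $Z>0$ almost surely. For a constant $t$ chosen below, define
\[
\Pr[X>y]=u(y):=\Ex\exp\big(-Ze^{\gamma(y+t)}\big).
\]
The function $u$ is continuous and strictly decreasing from $1$ to $0$, and $1-u(y)\le e^{\gamma(y+t)}$. The equation for $Z$ gives $u(y)=\Ex u(y-R)^d$, which is~\eqref{eq:rde}.

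We need perturbed versions of this equation, in which the function is prescribed to the left of a point $y_0$. For $f:(-\infty,y_0)\to[0,1]$ and $y\ge y_0$ put
\[
I_f(y)=\int_{-\infty}^{y_0}f(z)^d\Pr[W>y-z]\ud z .
\]

\begin{lemma}\label{lem:volterra}
Suppose that $I_f\le1/16$ and $c\ge2/3$. There is a unique function $b=b_{f,c}$ that equals $f$ on $(-\infty,y_0)$, takes values in $[0,1/4]$ on $[y_0,\infty)$, and satisfies $c\,b(y)=\Ex b(y-R)^d$ for $y\ge y_0$. Moreover:
\begin{enumerate}
\item[(i)] On $[y_0,\infty)$, $b$ increases with $I_f$ and decreases with $c$.
\item[(ii)] On $[y_0,\infty)$, for $0<\kappa\le1/20$, we have $b_{f,1-2\kappa}\le b_{f,1}^{1-6\kappa}$ and $b_{f,1+2\kappa}\ge b_{f,1}^{1+6\kappa}$.
\item[(iii)] If $f$ is non-increasing and $I_f(y_0)\le c f(y_0-)$, then $b$ is non-increasing on $\mathbb R$.
\item[(iv)] $b$ is $(1/c)$-Lipschitz on $[y_0,\infty)$, and there $-c\,b'(y)=\Ex b(y-W)^d-b(y)^d$ almost everywhere.
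\end{enumerate}
\end{lemma}
\begin{proof}
On $[y_0,\infty)$ we seek a fixed point of the map
\[
b\mapsto c^{-1}\Big(I_f(y)+\int_{y_0}^yb(z)^d\Pr[W>y-z]\ud z\Big).
\]
It preserves the functions with values in $[0,1/4]$. On these it contracts the supremum norm by a factor $\frac32d\,4^{1-d}\le\frac34$. So the fixed point exists, is unique, and is the limit of the iterates started from $0$. The map is monotone, which gives (i). Under the hypothesis of (iii), every iterate extended by $f$ is non-increasing, which gives (iii).

At a fixed $y$, every iterate is a polynomial in $1/c$ with nonnegative coefficients. Therefore $\log b_{f,c}(y)$ is a convex function of $\log c$, and it is negative at $c=2/3$. Convexity at the triples $(2/3,1-2\kappa,1)$ and $(2/3,1,1+2\kappa)$ gives (ii), since $|\log(1\pm2\kappa)|\le6\kappa\log(3/2)$. Finally, the equation can be written as $c\,b(y)=\Ex\int_{y-W}^yb(z)^d\ud z$, and (iv) follows.
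\end{proof}

If $u(y_0)\le1/16$ then $I_u\le u\le1/16$ on $[y_0,\infty)$, and uniqueness gives $u=b_{u,1}$. This yields a convenient way to bound $u$.

\begin{lemma}\label{lem:decay}
Let $\varphi:[0,\infty)\to(0,1]$ be non-increasing. Suppose that $\Pr[R>z]=o(\varphi(z))$ as $z\to\infty$, and that $\Ex[\varphi(z-R)^d;R\le z]\le C\varphi(z)$ for all $z$. Then for some $y_0$ we have $u(y_0+z)\le\varphi(z)$ for all $z\ge0$.
\end{lemma}
\begin{proof}
Choose $\beta\le1/4$ with $C\beta^{d-1}\le1/2$. If $y_0$ is large, then $I_u(y_0+z)\le\min(u(y_0),\Pr[R>z])\le\beta\varphi(z)/2$ for all $z\ge0$. The iteration in Lemma~\ref{lem:volterra} then preserves the bound $b(y_0+z)\le\beta\varphi(z)$.
\end{proof}

Let $q=1+\delta$, so that $\Ex R^q<\infty$. The lemma applies to $\varphi(z)=(1+z)^{-q}$, as one sees by splitting at $R=z/2$. Thus $u(y)=O(y^{-q})$ and $X$ is integrable. We now choose $t$ so that $\Ex X=0$.

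\medskip
We turn to the process. After $k$ balls, let $A_k$ be the average load and let $N_k(x)$ be the number of bins with load greater than $x$. Put $s_k=N_k/n$ and $\ts_k(y)=s_k(A_k+y)$. The next ball lands on a load greater than $x$ with probability $s_k(x)^d$. So it increases $N_k(x)$ by one with conditional probability
\begin{equation}\label{eq:rate}
p_k(x)=\Ex_W\, s_k(x-W)^d-s_k(x)^d,
\end{equation}
and otherwise leaves it unchanged. The distance of a profile $f$ from $u$, up to a shift by $h$, is measured by
\[
D(f)=\int\big(f(y)-u(y-h)\big)_++\big(u(y+h)-f(y)\big)_+\ud y .
\]
Fix $\theta_0,\theta$ with $1/q<\theta_0<\theta<1$. The following theorem controls the bulk of the bins throughout a long window of time. It is proved in Appendix~\ref{sec:potential}.

\begin{theorem}\label{thm:bulk}
There are constants $C,\nu>0$ with the following properties. Call a time $k$ \emph{$\Gamma$-tight} if $\ts_k(y)+1-\ts_k(-y)\le\Gamma y^{-1-2\nu}$ for all $y>0$. Let $L=L(n)\le n^\theta$ be integers tending to infinity.
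\begin{enumerate}
\item[(i)] $\Ex G_k^q\le Cn$ for all $k$ and $n$.
\item[(ii)] If $m\le2nL$, then with probability $1-o(1)$ all times $k\le m$ are $C$-tight.
\item[(iii)] Let $m\ge2nL$. For every $\chi>0$ there is a $\Gamma$ such that, for every $\eta>0$ and all large $n$, the following holds with probability at least $1-\chi$: every $k\in[m-nL,m]$ is $\Gamma$-tight and satisfies $D(\ts_k)\le\eta$.
\end{enumerate}
\end{theorem}

As in~\cite{TW14}, the bulk estimate serves as the base of an induction that climbs to the top. An induction over discrete layers loses a constant factor at each layer, which we cannot afford. We trap the whole profile between two moving barriers instead. The upper barrier starts far above the loads and moves slightly more slowly than the average. The lower barrier starts far below and moves slightly faster. Both arrive next to the average at time $m$. The small difference in speed absorbs the random fluctuations, and by Lemma~\ref{lem:volterra}(ii) it has almost no effect on the tail at probability $1/n$.

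Set
\[
\kappa=\log^{-2}n,\qquad\e=\kappa/2,\qquad K=\log^6n .
\]
Fix $r<1$ with $qr>1$, and let $\omega(y)=2\int_y^\infty u(z-1)^r\ud z$, which tends to $0$ as $y\to\infty$. From now on $y_0>0$ is a constant so large that
\[
u(y_0-1)\le\tfrac1{16},\qquad\Ex u(y_0-R)\le\tfrac1{4d},\qquad\omega(y_0)\le\tfrac1{8d}.
\]
Given $\rho\in(0,1)$, $\zeta>0$ and $B>1$, define for $y<y_0$
\[
f^+(y)=\min\{1,\;u(y+\rho)+\zeta\},\qquad f^-(y)=\min\{u(y-\rho),\;1-\max(B,-y)^{-1-\nu}\}.
\]

\begin{lemma}\label{lem:barriers}
For every $\rho\in(0,1)$ one can choose $\zeta$ and $B$ so that, for large $n$, the functions $b^\pm=b_{f^\pm,1\mp2\kappa}$ are well defined and non-increasing, and on $[y_0,\infty)$
\begin{equation}\label{eq:sandwich}
b^+(y)\le u(y)^{1-6\kappa},\qquad u(y)^{1+6\kappa}\le b^-(y)\le u(y-1).
\end{equation}
\end{lemma}
\begin{proof}
For small $\zeta$ we have $f^+\le u$ on $[y_0-1,y_0)$, and the integral of $u^d-(f^+)^d$ over this interval is bounded below by a positive constant. On $(-\infty,y_0-1)$ the positive part of $(f^+)^d-u^d$ has integral at most $d\int_{-\infty}^{y_0}\min(\zeta,1-u)$, which tends to $0$ with $\zeta$. The kernel $\Pr[W>y-z]$ is non-decreasing in $z$, so the gain on the right outweighs the loss on the left for all $y$ at once. Thus $I_{f^+}\le I_u$ for small $\zeta$.

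Likewise, for large $B$ we have $f^-=u(\cdot-\rho)$ on $[y_0-1,y_0)$. To the left of this interval the positive part of $u^d-(f^-)^d$ has integral $O(B^{-\nu})$. Hence $I_u\le I_{f^-}\le I_{u(\cdot-\rho)}\le1/16$. Now~\eqref{eq:sandwich} follows from parts (i) and (ii) of Lemma~\ref{lem:volterra}.

It remains to check the hypothesis of part (iii). We have $I_{f^-}(y_0)\le u(y_0-\rho)=f^-(y_0-)$. For $\zeta\le1/(4d)$ we also have
\[
I_{f^+}(y_0)\le u(y_0+\rho)+d\zeta\,\Ex[u(y_0-R)+\zeta]\le f^+(y_0-)-\zeta/2 ,
\]
and this is at most $(1-2\kappa)f^+(y_0-)$ for large $n$.
\end{proof}

Consider a window $k_0\le k\le m$ with $m-k_0\le2n^{1+\theta}$. Place the barrier $b^\pm$ at position
\[
\sigma_k=\sigma_{k_0}+(1\mp\kappa)(k-k_0)/n,
\]
where $\sigma_{k_0}$ is determined by the first $k_0$ balls. The base of the induction is one of two events.
\begin{itemize}
\item $\mathcal E^+$: throughout the window $s_k(\sigma_k+y)\le f^+(y)$ for all $y<y_0$, and $N_{k_0}(\sigma_{k_0}+y_0)=0$.
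\item $\mathcal E^-$: throughout the window $s_k(\sigma_k+y)\ge f^-(y)$ for all $y<y_0$, and $N_{k_0}(\sigma_{k_0}+y)\ge(1+\e)nb^-(y)-1$ for all $y\ge y_0$.
\end{itemize}

\begin{lemma}\label{lem:induction}
Outside an event of probability $o(1)$, the following hold for all $k$ in the window and all $y$. On $\mathcal E^+$ we have $s_k(\sigma_k+y)\le\max(b^+(y),K/n)$. On $\mathcal E^-$ we have $s_k(\sigma_k+y)\ge b^-(y)$ whenever $b^-(y)\ge2K/n$.
\end{lemma}
\begin{proof}
Write $b=b^\pm$, $c=1\mp2\kappa$ and $v=1\mp\kappa$. For a level $x$ put
\[
\beta_k=b(x-\sigma_k),\qquad g_k=\Ex_W\, b(x-\sigma_k-W)^d .
\]
Both are non-decreasing in $k$. Suppose that $x-\sigma_k\ge y_0$ and $k_0\le j\le k$. Integrate Lemma~\ref{lem:volterra}(iv), and compare the integrals of monotone functions with their Riemann sums of step $v/n$. This gives
\begin{equation}\label{eq:sum}
\Big|\sum_{i=j}^{k-1}(g_i-\beta_i^d)-\frac cv\,n(\beta_k-\beta_j)\Big|\le g_k .
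\end{equation}
By~\eqref{eq:sandwich} we have $b(y)\le u(y-1)^r$ for $y\ge y_0$, and therefore
\begin{equation}\label{eq:loss}
\sum_{i=k_0}^{k-1}\beta_i^d\le\frac nv\,\beta_k\int_{x-\sigma_k}^\infty b\;\le\;\omega(x-\sigma_k)\,n\beta_k .
\end{equation}
Note that $c/v\le1-\e$ for the upper barrier and $c/v\ge1+\e$ for the lower one. Note also that $(m-k_0)(2K/n)^d=o(1)$.

\emph{Fluctuations.} Call $x$ a grid level if $x\in\sigma_{k_0}+y_0+(v/n)\mathbb Z_{\ge0}$ and $x\le\sigma_m+n$. There are $O(n^2)$ grid levels. For one of them, write $N_k=N_k(x)$, and let $P_k=\sum_{i=k_0}^{k-1}p_i(x)$ and $M_k=N_k-N_{k_0}-P_k$. For $\tau=\pm\e/80$ the process $\exp(\tau(N_k-N_{k_0})-(e^\tau-1)P_k)$ is a supermartingale started at $1$. It ever exceeds $e^{\tau^2K}$ with probability at most $e^{-\tau^2K}=e^{-\Omega(\log^2n)}$. If this happens for neither sign, then $|M_k|\le|\tau|(P_k+K)$, because $e^\tau-1\le\tau+\tau^2$. Since $P_k\le N_k+|M_k|$, with probability $1-o(1)$ all grid levels and all $j\le k$ in the window satisfy
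\begin{equation}\label{eq:noise}
|M_j|\le\frac\e{20}\max(N_k,K).
\end{equation}
We assume~\eqref{eq:noise} and use induction on $k$. The events $\mathcal E^\pm$ take care of $y<y_0$.

\emph{The upper barrier.} By~\eqref{eq:rate} and the induction hypothesis, for $i<k$ and every $x$,
\begin{equation}\label{eq:pup}
p_i(x)\le g_i+(K/n)^d-s_i(x)^d .
\end{equation}
Take a grid level with $x-\sigma_k\ge y_0$. Let $j\le k$ be the last time at which $N_j\le(1-\e)n\beta_j$. There is one, since $N_{k_0}=0$. For $j<i\le k$ we have $s_i(x)^d\ge(1-d\e)\beta_i^d$. Summing~\eqref{eq:pup} and using \eqref{eq:sum}--\eqref{eq:noise}, we get
\begin{align*}
N_k&\le(1-\e)n\beta_j+(1-\e)n(\beta_k-\beta_j)+d\e\,\omega(y_0)n\beta_k+\tfrac\e{10}\max(N_k,K)+O(1)\\
&\le(1-\tfrac34\e)n\beta_k+\tfrac\e{10}\max(N_k,K)+O(1).
\end{align*}
Since $\e K\to\infty$, it follows that $N_k\le\max(K,n\beta_k-2)$. The point $\sigma_k+y_0$ is a grid level, and $nb$ changes by at most $2$ between consecutive grid levels beyond it. At the last grid level $nb<K$. As $N_k(\cdot)$ is monotone, the claim follows for all $y\ge y_0$.

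\emph{The lower barrier.} Now the induction hypothesis gives, for $i<k$ and every $x$,
\begin{equation}\label{eq:plow}
p_i(x)\ge g_i-(2K/n)^d-s_i(x)^d .
\end{equation}
Take a grid level with $x-\sigma_k\ge y_0$. Let $j\le k$ be the last time at which $N_j\ge(1+\e)n\beta_j-1$. There is one by the definition of $\mathcal E^-$. For $j<i\le k$ we have $s_i(x)^d\le(1+2d\e)\beta_i^d$, and the same summation gives
\[
N_k\ge(1+\tfrac34\e)n\beta_k-\tfrac\e{10}\max(N_k,K)-O(1).
\]
Hence $N_k\ge n\beta_k+2$ whenever $n\beta_k\ge K$. For a general $y\ge y_0$ with $nb(y)\ge2K$, apply this at the first grid level that is at least $\sigma_k+y$.
\end{proof}

The barriers say nothing about levels that fewer than $K$ bins exceed. So few bins are very unlikely to receive another ball, and this lets us take the last step directly.

\begin{lemma}\label{lem:top}
Fix $\lambda>0$, define $y_n$ by $nu(y_n)=\lambda$, and let $H$ be the maximum load after $m$ balls. For the upper barrier,
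\[
\Pr[H\le\sigma_m+y_n]\ge e^{-\lambda}-\Pr[\text{not }\mathcal E^+]-o(1).
\]
For the lower barrier, provided that $nu(\sigma_m-\sigma_{k_0})\to0$,
\[
\Pr[H\le\sigma_m+y_n]\le e^{-\lambda}+\Pr[\text{not }\mathcal E^-]+o(1).
\]
\end{lemma}
\begin{proof}
Use the notation of the previous proof at the level $x=\sigma_m+y_n$, which is known at time $k_0$. Since $y_n\to\infty$, we have $g_m=o(1)$ and $\omega(y_n)=o(1)$. Also $nu(y_n)^{1\pm6\kappa}=\lambda+o(1)$, because $\kappa\log n\to0$. Let $J_k$ be the indicator of $N_k=N_{k_0}$.

On $\mathcal E^+$, and outside the exceptional event of Lemma~\ref{lem:induction}, we have $N_{k_0}=0$. There \eqref{eq:sandwich}, \eqref{eq:sum}, \eqref{eq:loss} and \eqref{eq:pup} give $\max_ip_i(x)=o(1)$ and $P_m\le\lambda+o(1)$. Fix a small $\eta>0$. Stop just before the first step that has $p_i(x)>\eta$ or would make $P_{i+1}>\lambda+\eta$. The stopped process $J_k\exp(P_k/(1-\eta))$ is a submartingale, since $(1-p)e^{p/(1-p)}\ge1$. So $J$ equals $1$ at the end of the stopped process with probability at least $e^{-(\lambda+\eta)/(1-\eta)}$. On the event just described no early stop occurs when $n$ is large. Letting $\eta\to0$ proves the first claim.

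On $\mathcal E^-$, outside the exceptional event, suppose that $H\le x$. Then $s_i(x)=0$ throughout the window. The extra hypothesis gives $n\beta_{k_0}=o(1)$, so \eqref{eq:sandwich}, \eqref{eq:sum} and \eqref{eq:plow} give $P_m\ge\lambda-o(1)$. The process $J_ke^{P_k}$ is a supermartingale, since $(1-p)e^p\le1$. Markov's inequality now gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\Pr[X_n^*\le y_n]=(1-\lambda/n)^n\to e^{-\lambda}$. It suffices to prove each inequality at $y=y_n$ for each fixed $\lambda$. Uniformity in $y$ then follows by monotonicity from a fine finite set of values of $\lambda$.

\emph{A window far from the start.} Let $\ell\le n^{\theta_0}$ satisfy $nu(\ell)\to0$, so that $\ell\to\infty$. Put $L=\lceil2\ell/\kappa\rceil$, which is at most $n^\theta$ for large $n$. Suppose that $m\ge2nL$, let $k_0=m-nL$, and suppose that
\begin{equation}\label{eq:start}
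\Pr[G_{k_0}>2\ell]\to0 .
\end{equation}
We show that the conclusion of (b) holds. Given $a>h$, choose $\rho\in(0,1)$ with $h+5\rho\le a$, and set
\[
\sigma_k^\pm=A_{k_0}+\frac{k-k_0}n\pm\Big(h+4\rho+\kappa\,\frac{m-k}n\Big).
\]
By Kolmogorov's inequality, $|A_k-A_{k_0}-(k-k_0)/n|\le\rho$ throughout the window, with probability $1-O(L/n)$. In that case
\[
\sigma_k^+\ge A_k+h+3\rho,\qquad\sigma_k^-\le A_k-h-3\rho,\qquad|\sigma_m^\pm-A_m|\le a .
\]
Assume also the event of Theorem~\ref{thm:bulk}(iii), with $\eta$ to be chosen. Since $\ts_k$ and $u$ are monotone, $D(\ts_k)\le\eta$ implies
\[
\ts_k(y+h+3\rho)\le u(y+2\rho)+\eta/\rho,\qquad\ts_k(y-h-3\rho)\ge u(y-2\rho)-\eta/\rho .
\]
For $\eta\le\rho\zeta$, the first inequality gives $s_k(\sigma_k^++y)\le f^+(y)$. As $\sigma_{k_0}^+\ge A_{k_0}+2\ell$, the event $\mathcal E^+$ holds whenever $G_{k_0}\le2\ell$.

For $\mathcal E^-$, let $B'=\max(B,\Gamma^{1/\nu})$. If $y\le-B'$, tightness gives $s_k(\sigma_k^-+y)\ge\ts_k(y)\ge1-|y|^{-1-\nu}\ge f^-(y)$. On the compact interval $[-B',y_0]$, a small enough $\eta$ gives $u(y-2\rho)-\eta/\rho\ge u(y-\rho)\ge f^-(y)$. For the condition at time $k_0$, recall that $\sigma_{k_0}^-\le A_{k_0}-2\ell$, and let $y\ge y_0$. If $y\le3\ell/2$, tightness gives $s_{k_0}(\sigma_{k_0}^-+y)\ge1/2\ge(1+\e)b^-(y)$. If $y>3\ell/2$, then $nb^-(y)\le nu(\ell)=o(1)$. So $\mathcal E^-$ holds.

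Thus each of $\mathcal E^\pm$ has probability at least $1-\chi-o(1)$. Also $\sigma_m^--\sigma_{k_0}^-\ge\ell$, so both parts of Lemma~\ref{lem:top} apply. Since $\chi$ is arbitrary,
\[
\Pr[G_m\le y_n+a]\ge e^{-\lambda}-o(1)\qquad\text{and}\qquad\Pr[G_m\le y_n-a]\le e^{-\lambda}+o(1).
\]

\emph{Part (a).} Take $\ell=n^{\theta_0}$. Then $nu(\ell)\to0$, and \eqref{eq:start} follows from Theorem~\ref{thm:bulk}(i). This proves (a) for $m\ge2nL$, with any $a_0>h$. For $m<2nL$, take $k_0=0$, $\rho=1/2$ and $\sigma_k=k/n+a_1+1+\kappa(m-k)/n$. With probability $1-o(1)$, all times $k\le m$ are $C$-tight and have $|A_k-k/n|\le1$. The function $f^+$ equals $1$ to the left of some constant and is at least $\zeta$ everywhere. Hence $\mathcal E^+$ holds on this event if $a_1$ is a large enough constant. Lemma~\ref{lem:top} gives (a) with $a_0=a_1+2$.

\emph{Part (b).} We may replace $\ell$ by $\min(\ell,n^{\theta_0})$. Then $m\ge n\ell\log^3n\ge2nL$ for large $n$, and \eqref{eq:start} follows from part (a).
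\end{proof}

\section{Special Cases}\label{sec:cases}
We now read the gap off equation~\eqref{eq:rde}. Upper bounds on $u$ mostly come from Lemma~\ref{lem:decay}. For lower bounds we iterate $u(y+z)\ge\Pr[R\ge z]\,u(y)^d$, which gives
\begin{equation}\label{eq:tower}
-\log u(z_1+\dots+z_j)\le-d^j\log u(0)-\sum_{i=1}^jd^{j-i}\log\Pr[R\ge z_i].
\end{equation}

\subsection{The Bounded Case}
\begin{corollary}
Let $W$ have essential supremum $w<\infty$, and define $y_n$ by $u(y_n)=1/n$. For $m\ge n\log^4n$ we have $|G_m-y_n|\le h+o(1)$ with probability $1-o(1)$. For every $m$ we have $G_m\le y_n+O(1)$ with probability $1-o(1)$. Moreover,
\[
(w-o(1))\log_d\log n\le y_n\le w\log_d\log n+O(1).
\]
If $\Pr[W>w-\eta]\ge\eta^C$ for some $C$ and all small $\eta$, then $y_n=w\log_d\log n+O(1)$.
\end{corollary}
\begin{proof}
Since $R\le w$, we have $u(y+w)\le u(y)^d$, which gives the upper bound on $y_n$. For the lower bounds, use~\eqref{eq:tower} with $z_i=w-\eta$ in general, and with $z_i=w(1-2^{-i})$ under the extra hypothesis.

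Next fix $a>0$ and let $\psi(y)=u(y+a)/u(y)<1$. Equation~\eqref{eq:rde} gives $\psi(y)\le(\max_{[y-w,y]}\psi)^d$. By continuity, $\psi$ never rises above $\max_{[-w,0]}\psi<1$ on $[0,\infty)$. Iterating the inequality then shows that $\psi(y)\to0$. So $nu(y_n+a)\to0$ and $nu(y_n-a)\to\infty$, which means that $X_n^*-y_n\to0$ in probability. Apply Theorem~\ref{thm:main} with $\ell=y_n+1$.
\end{proof}

After rescaling, weights uniform in $\{1,2\}$ give a gap of $2\log_d\log n+O(1)$, so the bound sketched in~\cite{TW14} is tight. Weights uniform in $[0,1]$ give $\log_d\log n+O(1)$, and this gap is within $o(1)$ of a deterministic number.

\subsection{The Light Tailed Case}
\begin{corollary}
Suppose that $-\log\Pr[W>z]\sim cz^\alpha$ with $\alpha>1$, and let $\vartheta=d^{-1/(\alpha-1)}$. For $m\ge n\log^4n$, with probability $1-o(1)$,
\[
G_m=(1+o(1))\,(1-\vartheta)^{-(\alpha-1)/\alpha}\,(c^{-1}\log n)^{1/\alpha}.
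\]
\end{corollary}
\begin{proof}
It suffices to show that $-\log u(y)\sim c(1-\vartheta)^{\alpha-1}y^\alpha$. Note that $-\log\Pr[R>z]\sim cz^\alpha$ and $d\vartheta^\alpha=\vartheta$. For fixed $j$, inequality~\eqref{eq:tower} with $z_i=(1-\vartheta)\vartheta^{j-i}y$ gives
\[
-\log u((1-\vartheta^j)y)\le(1+o(1))\,c(1-\vartheta)^{\alpha-1}y^\alpha .
\]
Letting $j$ grow proves one direction. For the other, take $c'<c$ and $\varphi(z)=\exp(-c'(1-\vartheta)^{\alpha-1}z^\alpha)$. For $R\le z$, convexity gives $z^\alpha\le d(z-R)^\alpha+(1-\vartheta)^{1-\alpha}R^\alpha$. Hence $\Ex[\varphi(z-R)^d;R\le z]\le\varphi(z)\,\Ex e^{c'R^\alpha}$. The last expectation is finite, so Lemma~\ref{lem:decay} applies.
\end{proof}

The largest of $n$ weights is about $(c^{-1}\log n)^{1/\alpha}$. For $d=\alpha=2$ the gap is $\sqrt2$ times this, so the heaviest bin is not explained by one heavy ball. For exponential weights and $d=2$, the equation becomes $u'=u^2-u$. Then $u(y)=1/(1+e^y)$, and $G_m-\log n$ converges to the standard Gumbel law for $m\ge n\log^5n$.

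\subsection{The Heavy Tailed Case}
\begin{corollary}
Suppose that $\Pr[W>z]\sim cz^{-\alpha}$ with $\alpha>2$. For $m\ge n^2$ and every $z>0$,
\[
\Pr\Big[G_m\le z\Big(\frac{cn}{\alpha-1}\Big)^{1/(\alpha-1)}\Big]\to\exp(-z^{1-\alpha}).
\]
\end{corollary}
\begin{proof}
We have $\Pr[R>y]\sim cy^{1-\alpha}/(\alpha-1)$. Lemma~\ref{lem:decay} gives $u(y)=O(y^{-q'})$ for every $q'<\alpha-1$. So the minimum in~\eqref{eq:rde} has tail $u(y)^d=o(\Pr[R>y])$. Adding an independent variable with a negligible right tail does not change a regularly varying tail. Thus $u(y)\sim\Pr[R>y]$, and the claim follows from Theorem~\ref{thm:main}(b).
\end{proof}

\section{Discussion}
Some lower bound on $m$ is needed in Theorem~\ref{thm:main}(b). Take the power law above and $m=n$. The largest weight is then of order $n^{1/\alpha}$, and no bin is inspected more than $O(\log n)$ times, so the gap is far below $n^{1/(\alpha-1)}$. For such short runs we prove only the upper bound (a). We also obtain no rate for the $o(1)$ terms, because Lemma~\ref{lem:converge} uses compactness. In particular, we do not recover the polynomially small failure probability that is known for equal weights~\cite{BCSV}.

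\medskip
The moment of order $2+\delta$ lets the window last for $n^{\theta}$ rounds of $n$ balls with $\theta<1$, so that the average moves almost deterministically. We leave open the exact gap when only the variance is finite. Lemma~\ref{lem:moment} still holds with $\delta=0$. It shows that finite variance alone, without the smoothness condition of~\cite{TW07}, keeps the expected gap bounded as $m$ grows. That lemma is also where we avoid majorization: weighted balls do not preserve that order, but they never increase the distance between two sorted load vectors.

\appendix
\section{Potential Functions}\label{sec:potential}
Here we prove Theorem~\ref{thm:bulk}. Let $\mathbf x(k)$ be the vector of loads minus their average after $k$ balls, sorted in decreasing order, and let $\mu_q(k)=\frac1n\sum_i|x_i(k)|^q$. One step of the chain draws a weight $W$ and a rank $I$, the largest of $d$ uniform ranks. It adds $W(\mathbf e_I-\frac1n\mathbf 1)$ to the vector and sorts the result.

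Couple two copies of the chain by giving them the same pairs $(I,W)$. They receive the same increment, and sorting does not increase $\ell^p$ distances. Hence
\begin{equation}\label{eq:contract}
\|\mathbf x(k)-\mathbf x'(k)\|_p\ \text{ is non-increasing in $k$, for every }p\ge1 .
\end{equation}

\begin{lemma}\label{lem:moment}
From any initial state, $\Ex\mu_q(k)\le2\mu_q(0)+C$ for all $k$ and $n$.
\end{lemma}
\begin{proof}
First start from empty bins. Let $\Phi=\sum_i|x_i|^{2+\delta}$ and $\phi(x)=\mathrm{sgn}(x)|x|^q$. Taylor's theorem gives
\[
|x+z|^{2+\delta}\le|x|^{2+\delta}+(2+\delta)\phi(x)z+C(|x|^\delta z^2+|z|^{2+\delta}).
\]
Let $U,U'$ be independent uniform ranks. Every rank is chosen with probability at most $d/n$. So, given the current state,
\[
\Ex\Delta\Phi\le(2+\delta)\big(\Ex\phi(x_I)-\Ex\phi(x_U)\big)+C(1+\mu_q^{\delta/q}).
\]
The minimum of $d$ samples is at most the minimum of two, and $|\phi(x)-\phi(x')|\ge|x-x'|^q/2$. Therefore
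\[
\Ex\phi(x_I)-\Ex\phi(x_U)\le-\tfrac12\Ex|\phi(x_U)-\phi(x_{U'})|\le-\tfrac14\Ex|x_U-x_{U'}|^q\le-\tfrac14\mu_q .
\]
The last step is Jensen's inequality, using $\sum_ix_i=0$. Thus $\Ex\Delta\Phi\le-\mu_q/4+C$ with a larger $C$. Summing gives $\frac1T\sum_{j<T}\Ex\mu_q(j)\le4C$ for every $T$.

To pass to a single time $k$, couple the chain with a copy that has a head start of $j$ balls. By~\eqref{eq:contract}, $\Ex\mu_q(k)\le2\Ex\mu_q(k+j)+2\Ex\mu_q(j)$. Averaging over $j<T$ and letting $T\to\infty$ gives $\Ex\mu_q(k)\le16C$. For a general initial state, apply~\eqref{eq:contract} against the chain started from empty bins.
\end{proof}

Part (i) of Theorem~\ref{thm:bulk} follows, since $G_k^q\le n\mu_q(k)$. The next lemma uses the $L^1$ distance to shifts of $u$ as a potential. This is a standard device for monotone conservative dynamics~\cite{CT}, and similar convergence statements appear in~\cite{GSS,Sto}. We include a proof because we assume no smoothness.

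\begin{lemma}\label{lem:converge}
For all $K_0,\eta>0$ there is a $T$ such that, for all large $n$, every initial state with $\mu_q(0)\le K_0$ and every $k\ge Tn$, we have $\Ex D(\ts_k)\le\eta$.
\end{lemma}
\begin{proof}
Constants may depend on $K_0$, and $\|\cdot\|$ is the norm of $L^1(\mathbb R)$. A \emph{profile} is the tail function of an integrable random variable. Let $Qf=\Ex f(\cdot-W)^d-f^d$, so that $\|Qf-Qw\|\le2d\|f-w\|$. For profiles $f,w$, put $g=f^d-w^d$ and
\[
J(f,w)=\Ex\int\min\big(|g(y)|,|g(y-W)|\big)\,\mathbf 1\{g(y)g(y-W)<0\}\ud y .
\]
This is a continuous function of $f$ and $w$ in $L^1$.

\emph{The deterministic step.} For $0<\tau\le1/(2d)$ we claim that
\begin{equation}\label{eq:euler}
\|(f+\tau Qf)-(w+\tau Qw)\|\le\|f-w\|-2\tau J(f,w).
\end{equation}
The function on the left equals $\Ex[\alpha(y)+\tau g(y-W)]$, where $\alpha=f-w-\tau g$. Now $\alpha$ has the sign of $g$, and $|\alpha|=|f-w|-\tau|g|\ge\tau|g|$. For numbers of opposite sign, $|a+b|=|a|+|b|-2\min(|a|,|b|)$. Taking absolute values inside the expectation and integrating gives~\eqref{eq:euler}.

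\emph{The random step.} Let $j=\lceil n^{1-\delta/8}\rceil$ and $\tau=j/n$. Consider a block of $j$ balls starting at time $k$, and measure levels from $A_k$. By~\eqref{eq:rate},
\[
s_{k+j}=s_k+\frac1n\sum_{i=k}^{k+j-1}Qs_i+M ,
\]
where $M(y)$ is a martingale sum with $\Ex M(y)^2\le1/n$. For $|y|\ge1$, Lemma~\ref{lem:moment} also gives $\Ex|M(y)|\le2\Ex[s_{k+j}-s_k](y)\le C|y|^{-q}$. Splitting at $|y|=n^{1/(2q)}$ shows that $\Ex\|M\|\le Cn^{-\delta/4}\le C\tau^2$. Since $\Ex\|s_i-s_k\|\le\tau$ within the block, we obtain $\Ex\|s_{k+j}-s_k-\tau Qs_k\|\le C\tau^2$.

Let $u_a=u(\cdot-a)$. Differentiating $u(y)=\Ex\int_{y-W}^yu^d$ gives $-u'=Qu$, and so $\|u_{a+\tau}-u_a-\tau Qu_a\|\le C\tau^2$. Finally, $\Ex|A_{k+j}-A_k-\tau|\le Cn^{-1/2}$. Combining these estimates with~\eqref{eq:euler}, we get, uniformly in $a$,
\begin{equation}\label{eq:dissip}
\Ex\|\ts_{k+j}-u_a\|\le\Ex\|\ts_k-u_a\|-2\tau\,\Ex J(\ts_k,u_a)+C\tau^2 .
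\end{equation}
Let $\bar J(f)=\int J(f,u_a)e^{-|a|}\ud a$. Integrate~\eqref{eq:dissip} against $e^{-|a|}$ and sum over the last $\lfloor T/\tau\rfloor$ blocks before time $k$. Since $\Ex\|\ts_i-u_a\|\le C+|a|$ at all times, one of these blocks starts at a time $k'$ with
\begin{equation}\label{eq:smallJ}
\Ex\bar J(\ts_{k'})\le C/T+C\tau .
\end{equation}

\emph{Profiles with $\bar J=0$.} Let $f$ be a profile of mean zero with $\bar J(f)=0$. By continuity, $J(f,u_a)=0$ for all $a$. Define $\xi(y)\in[-\infty,\infty]$ by $f(y)=u(y-\xi(y))$, so that $f(y)-u_a(y)$ has the sign of $\xi(y)-a$. Letting $a$ range over the rationals shows that, for almost every value of $W$, we have $\xi=\xi(\cdot-W)$ almost everywhere. The periods of $\xi$ form a closed group. So they include $h$ if $h>0$, and all real numbers if $h=0$.

Let $p>0$ be a period. By right continuity, $\xi(y+p)=\xi(y)$ for every $y$. Since $y-\xi(y)$ is non-decreasing, it follows that $\xi(y')\le\xi(y)+p$ for all $y,y'$. As $f$ is not constant, $\xi$ is finite. As $f$ and $u$ both have mean zero, $\inf\xi\le0\le\sup\xi$. Thus $|\xi|\le p$. We conclude that $|\xi|\le h$, that is, $D(f)=0$.

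\emph{Conclusion.} The profiles with mean zero and $q$-th absolute moment at most $K_1$ form a compact set in $L^1$. On this set, therefore, $D\le\eta/4+C'\bar J$ for some $C'=C'(K_1,\eta)$. Since $D(\ts_{k'})\le C+\mu_q(k')^{1/q}$, Lemma~\ref{lem:moment} shows that the event $\mu_q(k')>K_1$ contributes at most $\eta/4$ to $\Ex D(\ts_{k'})$ when $K_1$ is large. By~\eqref{eq:smallJ}, $\Ex D(\ts_{k'})\le3\eta/4$ when $T$ and $n$ are large. For profiles of mean zero,
\[
D(f)=\tfrac12\big(\|f-u_h\|+\|f-u_{-h}\|\big)-h .
\]
So~\eqref{eq:dissip} with $a=\pm h$ gives $\Ex D(\ts_k)\le\Ex D(\ts_{k'})+CT\tau\le\eta$ for large $n$.
\end{proof}

It remains to pass from one time to a whole window. We use an inequality of Bercu and Touati~\cite[Theorem 2.1]{BT}. If $M$ is a sum of square integrable martingale differences $\Delta_j$, and $V=\sum_j(\Delta_j^2+\Ex[\Delta_j^2\mid\mathcal F_{j-1}])$, then for all $z,v>0$
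\[
\Pr[|M|\ge z,\ V\le v]\le2e^{-z^2/(2v)} .
\]

\begin{proof}[Proof of Theorem~\ref{thm:bulk}(ii) and (iii)]
Let $k_1=\max(0,m-2nL)$, and condition on the state at time $k_1$. Let $F$ be a function of the sorted vector with $|F(\mathbf x)-F(\mathbf x')|\le\frac\Lambda n\|\mathbf x-\mathbf x'\|_1$. Replacing the pair $(I_j,W_j)$ by an independent copy $(I_j',W_j')$ moves $\mathbf x(j)$ by at most $2(W_j+W_j')$ in $\ell^1$. By~\eqref{eq:contract}, the same bound holds at all later times. So for every $k$, the Doob martingale of $F(\mathbf x(k))$ has differences $|\Delta_j|\le2\Lambda(W_j+1)/n$.

By Markov's inequality, $\sum_{k_1<j\le m}(W_j+1)^2\le nL\log n$ with probability $1-o(1)$. On this event $V\le C\Lambda^2L\log n/n$ for all $k$ at once. The inequality above and a union bound show that, with probability $1-o(1)$,
\begin{equation}\label{eq:window}
\big|F(\mathbf x(k))-\Ex[F(\mathbf x(k))\mid\mathbf x(k_1)]\big|\le\Lambda\sqrt{L/n}\,\log^2n\qquad\text{for all }k\in[k_1,m].
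\end{equation}

Let $2\nu=\min(\delta,(1-\theta)/5)$. Apply~\eqref{eq:window} to
\[
F_1(\mathbf x)=\frac1n\sum_i\min(|x_i|,n^2)^{1+2\nu},
\]
which has $\Lambda=2n^{4\nu}$, and to $F_2=D(\ts)$, which has $\Lambda=1$. In both cases the right side of~\eqref{eq:window} tends to $0$.

In case (ii) we have $\mu_q(k_1)=0$, and we set $K_0=1$. In case (iii), Lemma~\ref{lem:moment} gives a $K_0=K_0(\chi)$ such that $\mu_q(k_1)\le K_0$ with probability at least $1-\chi/2$. Given such a state, Lemma~\ref{lem:moment} bounds the conditional mean of $F_1$ by $1+2K_0+C$ at all later times. With probability $1-o(1)$ the balls after time $k_1$ weigh at most $3nL$ in total, so no $|x_i|$ reaches $n^2$. Markov's inequality for the empirical distribution then shows that all times in $[k_1,m]$ are $(2+2K_0+C)$-tight.

In case (iii), every $k\ge m-nL$ satisfies $k-k_1\ge nL$, and $L\to\infty$. By Lemma~\ref{lem:converge}, the conditional mean of $F_2$ at all these times is at most $\eta/2$ for large $n$. Together with~\eqref{eq:window}, this gives $D(\ts_k)\le\eta$ throughout the window.
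\end{proof}

\end{document}
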